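\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F_{\vec v}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Short proofs of the directional ergodic theorems]{Short proofs of the directional ergodic theorems for $\Z^2$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ergodic theorems; directional dynamics; conditional expectation}

\begin{abstract}
Liu, Liu and Yu proved that the averages of a measure preserving $\Z^2$-action over a strip of irrational slope converge almost everywhere and in norm, and that the limits tend to a conditional expectation as the strip narrows. We give short proofs of both results in their strongest stated forms. The first follows by squeezing the strip between two strips for which Birkhoff's theorem gives convergence. The second follows from a direct description of the limiting $\sigma$-algebra, and the convergence in it requires no spectral theory.
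\end{abstract}

\maketitle

\section{Introduction}

The theorems of von Neumann \cite{vN} and Birkhoff \cite{Bir} give norm and almost everywhere convergence of the averages along the orbits of one transformation. For an action of $\Z^2$ one may instead average over the lattice points near a line. This note concerns lines of irrational slope, for which no subgroup of $\Z^2$ plays the role of time.

Such directions entered ergodic theory through the directional entropy of Milnor \cite{Mil}, developed further by Park \cite{Park}. Robinson, Rosenblatt and \c{S}ahin \cite{RRS} defined directional ergodicity and weak mixing by means of the unit suspension, and Robinson and \c{S}ahin \cite{RS} recently obtained a Wiener lemma for strips. The ergodic theorems for strips are due to Liu, Liu and Yu \cite{LLY}.

To state them, let $(X,\mathcal B_X,\mu,T)$ be a $\Z^2$-measure preserving system ($\Z^2$-MPS), and let $\vec v=(1,\beta)$ with $\beta\in\R\setminus\mathbb Q$. For $b>0$, $M\in\mathbb N$ and a nonempty finite set $\Lambda\subseteq\Z^2$, write
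\[
\Lambda_M^{\vec v}(b)=\{(m,n)\in\Z^2: 0\le m<M,\ |n-\beta m|\le b/2\},
\qquad
\E(f,\Lambda)=\frac1{\#\Lambda}\sum_{g\in\Lambda}f\circ T^g .
\]
The first theorem is proved below as Theorem~\ref{thm:strip}, which allows arbitrary strips and gives convergence in $L^p$.

\begin{thm}[{\cite[Theorem 1.1]{LLY}}]\label{main1}
If $b>0$ and $f\in L^1(\mu)$, then as $M\to\infty$ the averages $\E(f,\Lambda_M^{\vec v}(b))$ converge $\mu$-a.e.\ and in $L^1(\mu)$. Their limit $f_b^*$ has the same integral as $f$.
\end{thm}

The function $f_b^*$ can depend on $b$. The second theorem describes its behavior for small $b$; Theorem~\ref{thm:zero} is a more precise version.

\begin{thm}[{\cite[Theorem 1.2]{LLY}}]\label{main2}
Up to null sets, there is exactly one $T$-invariant $\sigma$-algebra $\F\subseteq\mathcal B_X$ such that $f_b^*\to\E_\mu(f\mid\F)$ in $L^1(\mu)$ as $b\to0^+$, for all $f\in L^1(\mu)$.
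\end{thm}

Our contribution lies in the proofs. As in \cite{LLY}, we start from a skew product over the rotation by $\beta$, for which Birkhoff's theorem handles almost every translate of a strip. The problem is to reach a prescribed strip. In \cite{LLY} this is done by comparing its fiber with a sequence of nearby fibers, each good only on a set of large measure, and verifying the Cauchy criterion on the upper limit of these sets. The integral of the limit is then computed with a lemma on uniform absolute continuity, and one fiber needs separate treatment. We replace all of this by one observation: for $f\ge0$ the sums increase with the strip, so the strip can be squeezed between two good ones, and Fatou's lemma bounds the gap.

Theorem~\ref{main2} is proved in \cite{LLY} by computing the Fourier multiplier of $f\mapsto f_b^*$, letting $b\to0$, and showing that the resulting spectral projection is a conditional expectation. We begin instead with the $\sigma$-algebra:
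\[
\F=\bigl\{B\in\mathcal B_X:\ \mu(T^{-(m,n)}B\,\triangle\, B)\to0\text{ as }n-\beta m\to0\bigr\}.
\]
Every $f_b^*$ is $\F$-measurable, and averaging over a thin strip barely changes an $\F$-measurable function. These two facts give the theorem.

The tools have earlier sources. The skew product is the one in \cite{LLY}, and comes from the unit suspension used in \cite{Park,RRS}; for integer parts in pointwise ergodic theorems see also Lesigne \cite{Les}. The squeeze adapts the inner and outer approximation that Brunel and Keane \cite{BK} used for averages of a single transformation along uniform sequences. The definition of $\F$ is modeled on the $\sigma$-algebra of sets rigid along a sequence, studied by Walters \cite{Wal}. The truncation argument in Lemma~\ref{lem:algebra} is standard and also appears in \cite[Section 7]{LLY}. No result of these papers is used in our proofs. Theorems~\ref{main1} and~\ref{main2} rest only on Birkhoff's theorem and Weyl's equidistribution theorem.

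\medskip
\noindent\textbf{Organization.} Section~\ref{sec:pre} fixes notation and states the classical results we need. Theorem~\ref{main1} is proved in Section~\ref{sec:birkhoff}, and Theorem~\ref{main2} in Section~\ref{sec:zero}.

\section{Preliminaries}\label{sec:pre}

\subsection{Measure preserving systems}
A \textbf{$\Z^2$-MPS} is a probability space $(X,\mathcal B_X,\mu)$ with an action $(T^g)_{g\in\Z^2}$ by measure preserving bijections. We put $U_gf=f\circ T^g$. These operators commute and are isometries of every $L^p(\mu)$. The system and the irrational number $\beta$ are fixed from now on.

We use Birkhoff's theorem in this form: if $R$ preserves a probability measure and $F$ is integrable, then $\frac1M\sum_{m=0}^{M-1}F\circ R^m$ converges almost everywhere to a finite limit.

\subsection{Strips}
Define the homomorphism $\ell\colon\Z^2\to\R$ by $\ell(m,n)=n-\beta m$. It is injective and has dense image. An \textbf{interval} $I$ is always bounded and of length $|I|>0$, and may or may not contain its endpoints. Set
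\[
\Lambda_M(I)=\{(m,n)\in\Z^2:0\le m<M,\ \ell(m,n)\in I\},
\qquad
S_M^If=\frac1M\sum_{g\in\Lambda_M(I)}U_gf .
\]
In particular $\Lambda_M^{\vec v}(b)=\Lambda_M([-b/2,b/2])$.

Weyl's theorem \cite{Weyl} says that the sequence $(-m\beta)_{m\ge0}$ visits each arc of $\T=\R/\Z$ with frequency equal to the length of the arc. Cutting $I$ into pieces of length less than $1$, we get
\begin{equation}\label{eq:weyl}
\lim_{M\to\infty}\frac{\#\Lambda_M(I)}{M}=|I| .
\end{equation}
Thus $\E(f,\Lambda_M(I))$ is defined for all large $M$.

\subsection{Spectral measures}\label{sub:spectral}
This subsection is needed only for part (3) of Theorem~\ref{thm:zero}; see \cite[Chapter 4]{Fol} for the facts quoted. For $g=(m,n)$ let $\chi_g(\xi,\eta)=e^{2\pi i(m\xi+n\eta)}$. There is a unique projection-valued measure $\mathsf P$ on $\T^2$ with $U_g=\int\chi_g\,d\mathsf P$ on $L^2(\mu)$ for all $g$. The measure $\sigma_f(B)=\norm{\mathsf P(B)f}_2^2$ satisfies $\int\chi_g\,d\sigma_f=\langle U_gf,f\rangle$, and $f$ lies in the range of $\mathsf P(B)$ exactly when $\sigma_f(\T^2\setminus B)=0$. Bochner's theorem states that every continuous positive definite function on $\R$ has the form $t\mapsto\int e^{2\pi irt}\,d\rho(r)$ for a finite positive measure $\rho$.

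\section{Directional pointwise and mean ergodic theorems}\label{sec:birkhoff}

\subsection{The skew product and almost every strip}

\begin{lem}\label{lem:ae}
Let $f\in L^1(\mu)$ and let $I$ be an interval. For Lebesgue almost every $u\in[0,1)$, the sequence $S_M^{I+u}f$ converges $\mu$-a.e.\ to a finite limit.
\end{lem}

\begin{proof}
On $X\times[0,1)$, with the product of $\mu$ and Lebesgue measure, define
\[
\widetilde T(x,u)=\bigl(T^{(1,\lfloor u+\beta\rfloor)}x,\{u+\beta\}\bigr),
\qquad
F(x,u)=\sum_{j\in\Z\cap(I+u)}f(T^{(0,j)}x).
\]
The map $\widetilde T$ preserves the measure, and $F$ is integrable because only finitely many $j$ occur. With $k=\lfloor u+m\beta\rfloor$ we have $\widetilde T^m(x,u)=(T^{(m,k)}x,\,u+m\beta-k)$. Substituting $n=j+k$ gives
\[
F(\widetilde T^m(x,u))=\sum_{n:\ n-m\beta\in I+u}f(T^{(m,n)}x).
\]
Hence $S_M^{I+u}f(x)=\frac1M\sum_{m=0}^{M-1}F(\widetilde T^m(x,u))$, and the lemma follows from the theorems of Birkhoff and Fubini.
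\end{proof}

\subsection{Convergence along every strip}
The next statement contains \cite[Theorems 3.2 and 3.4]{LLY}. The case $I=[-b/2,b/2]$, $p=1$ is Theorem~\ref{main1}.

\begin{thm}\label{thm:strip}
Let $I$ be an interval, $1\le p<\infty$ and $f\in L^p(\mu)$. Then $\E(f,\Lambda_M(I))$ converges $\mu$-a.e.\ and in $L^p(\mu)$ to a function $A_If$, and $\int A_If\,d\mu=\int f\,d\mu$.
\end{thm}

\begin{proof}
For almost everywhere convergence, linearity lets us assume $f\ge0$. Let $c_1<c_2$ be the endpoints of $I$, and let $0<\varepsilon<\min\{1,|I|\}$. By Lemma~\ref{lem:ae} there is $u\in(0,\varepsilon)$ such that, for
\[
J=[c_1,\,c_2-\varepsilon]+u\qquad\text{and}\qquad K=[c_1-\varepsilon,\,c_2]+u,
\]
both $S_M^Jf$ and $S_M^Kf$ converge a.e.\ to finite limits. Since $J\subseteq I\subseteq K$, we have $S_M^Jf\le S_M^If\le S_M^Kf$. By Fatou's lemma and \eqref{eq:weyl},
\begin{align*}
\int\Bigl(\limsup_{M\to\infty}S_M^If-\liminf_{M\to\infty}S_M^If\Bigr)d\mu
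&\le\int\lim_{M\to\infty}\bigl(S_M^Kf-S_M^Jf\bigr)\,d\mu\\
&\le\lim_{M\to\infty}\frac{\#\Lambda_M(K)-\#\Lambda_M(J)}{M}\int f\,d\mu
=2\varepsilon\int f\,d\mu .
\end{align*}
As $\varepsilon$ is arbitrary, $S_M^If$ converges a.e.\ to a finite limit. By \eqref{eq:weyl}, so does $\E(f,\Lambda_M(I))$.

For bounded $f$, convergence in $L^p(\mu)$ follows by dominated convergence. It extends to all $f\in L^p(\mu)$ because bounded functions are dense and the operators $\E(\cdot,\Lambda_M(I))$ are contractions. Each average has integral $\int f\,d\mu$, and therefore so does the limit.
\end{proof}

\subsection{Moving the strip}
The following estimate is the only further information about $A_I$ that Theorem~\ref{main2} requires.

\begin{lem}\label{lem:shift}
For every interval $I$, $f\in L^1(\mu)$ and $g\in\Z^2$,
\[
\norm{U_gA_If-A_If}_1\le\frac{2|\ell(g)|}{|I|}\norm f_1 .
\]
\end{lem}

\begin{proof}
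Assume $g\ne0$ and write $\Lambda=\Lambda_M(I)$. Since $U_g\E(f,\Lambda)=\E(f,\Lambda+g)$,
\[
\norm{U_g\E(f,\Lambda)-\E(f,\Lambda)}_1\le\frac{\#((\Lambda+g)\triangle\Lambda)}{\#\Lambda}\norm f_1 .
\]
The sets $\Lambda+g$ and $\Lambda_M(I+\ell(g))$ differ only at the two ends of the strip, in a number of points bounded independently of $M$. Also $(I+\ell(g))\triangle I$ is covered by two intervals of length $|\ell(g)|$. By \eqref{eq:weyl}, the fraction above has upper limit at most $2|\ell(g)|/|I|$. Let $M\to\infty$ and apply Theorem~\ref{thm:strip}.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec:zero}

For $1\le p<\infty$ let
\[
H_p=\{h\in L^p(\mu):\ \norm{U_gh-h}_p\to0\text{ as }\ell(g)\to0\}.
\]
Since $\norm{U_g1_B-1_B}_p^p=\mu(T^{-g}B\triangle B)$, the family $\F$ defined in the introduction equals $\{B\in\mathcal B_X:1_B\in H_p\}$ for every $p$.

\begin{lem}\label{lem:algebra}
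The family $\F$ is a $T$-invariant $\sigma$-algebra, and $H_p=L^p(X,\F,\mu)$.
\end{lem}

\begin{proof}
The $U_g$ are commuting isometries, so $H_p$ is a closed subspace invariant under all of them. It contains the constants, and $\phi\circ h\in H_p$ whenever $h\in H_p$ and $\phi$ is Lipschitz. Hence $\F$ is $T$-invariant and is closed under complements, under intersections (as $1_{B\cap C}=(1_B+1_C-1)^+$), and under increasing unions. So it is a $\sigma$-algebra, and $L^p(X,\F,\mu)\subseteq H_p$ by approximation with simple functions.

Conversely, let $h\in H_p$; we may assume $h$ is real. For $a\in\R$, the functions $\min\{1,k(h-a)^+\}\in H_p$ tend to $1_{\{h>a\}}$ in $L^p(\mu)$ as $k\to\infty$. Thus $\{h>a\}\in\F$.
\end{proof}

Following \cite{LLY}, we call the system \textbf{$\vec v$-ergodic} if $f_b^*=\int f\,d\mu$ a.e.\ for all $b>0$ and $f\in L^1(\mu)$. Put
\[
\gamma(r)=(-\beta r,r)+\Z^2\in\T^2\quad(r\in\R),\qquad \Gamma_{\vec v}=\gamma(\R).
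\]
The set $\Gamma_{\vec v}$ is $\sigma$-compact, hence Borel. Part (1) of the next theorem gives Theorem~\ref{main2}, and the three parts together contain \cite[Theorem 7.1]{LLY}.

\begin{thm}\label{thm:zero}
Let $P=\E_\mu(\,\cdot\mid\F)$. Then the following hold.
\begin{itemize}
\item[(1)] If $1\le p<\infty$ and $f\in L^p(\mu)$, then $\norm{A_If-Pf}_p\to0$ as both endpoints of $I$ tend to $0$. The convergence $f_b^*\to Pf$ for all $f\in L^1(\mu)$ determines $\F$ up to null sets.
\item[(2)] The system is $\vec v$-ergodic if and only if $\F$ is trivial.
\item[(3)] On $L^2(\mu)$ one has $P=\mathsf P(\Gamma_{\vec v})$.
\end{itemize}
\end{thm}

\begin{proof}
\noindent\textbf{Step 1: the limit.}
By Lemmas~\ref{lem:shift} and~\ref{lem:algebra}, $A_If$ is $\F$-measurable. Since $\F$ is $T$-invariant, $P$ commutes with each $U_g$, hence with the averages and with their limit $A_I$. Therefore
\begin{equation}\label{eq:commute}
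A_If=PA_If=A_IPf .
\end{equation}
Put $h=Pf$, which lies in $H_p$ by Lemma~\ref{lem:algebra}. The function $A_Ih$ is an $L^p$-limit of averages of functions $U_gh$ with $\ell(g)\in I$. So
\[
\norm{A_If-Pf}_p=\norm{A_Ih-h}_p\le\sup_{g:\ \ell(g)\in I}\norm{U_gh-h}_p ,
\]
and the right side tends to $0$ as $I$ shrinks to $0$. Uniqueness holds because a conditional expectation determines its $\sigma$-algebra up to null sets. This proves (1).

\medskip
\noindent\textbf{Step 2: directional ergodicity.}
If $\F$ is trivial, then \eqref{eq:commute} gives $A_If=\int f\,d\mu$ for every $I$ and $f$. If the system is $\vec v$-ergodic, then (1) gives $Pf=\int f\,d\mu$ for every $f$, so $\F$ is trivial. This proves (2).

\medskip
\noindent\textbf{Step 3: the spectral description.}
Both operators in (3) are orthogonal projections, so it suffices to compare their ranges. By Lemma~\ref{lem:algebra} and Subsection~\ref{sub:spectral}, we must show that $f\in L^2(\mu)$ belongs to $H_2$ if and only if $\sigma_f$ is carried by $\Gamma_{\vec v}$. We use the identity $\chi_g(\gamma(r))=e^{2\pi ir\ell(g)}$.

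If $\sigma_f$ is carried by $\Gamma_{\vec v}$ and $\ell(g_j)\to0$, then by dominated convergence
\[
\norm{U_{g_j}f-f}_2^2=\int_{\Gamma_{\vec v}}|\chi_{g_j}-1|^2\,d\sigma_f\longrightarrow0 .
\]
Thus $f\in H_2$.

Conversely, let $f\in H_2$. The formula $\varphi(\ell(g))=\langle U_gf,f\rangle$ defines a positive definite function on the dense subgroup $\ell(\Z^2)$ of $\R$. It is uniformly continuous, because
\[
|\varphi(\ell(g))-\varphi(\ell(g'))|\le\norm{U_{g-g'}f-f}_2\,\norm f_2 .
\]
Hence it extends to a continuous positive definite function on $\R$. Bochner's theorem provides a finite positive measure $\rho$ on $\R$ with
\[
\int\chi_g\,d\sigma_f=\varphi(\ell(g))=\int_\R e^{2\pi ir\ell(g)}\,d\rho(r)=\int\chi_g\,d(\gamma_*\rho)
\qquad(g\in\Z^2).
\]
So $\sigma_f=\gamma_*\rho$, which is carried by $\Gamma_{\vec v}$. This proves (3).
\end{proof}

\end{document}
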